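# A lossy kernelization dichotomy for Maximum Disjoint Paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Maximum Disjoint Paths we are given an undirected graph and a list of vertex pairs, and we want to connect as many pairs as possible by vertex-disjoint paths. Lokshtanov, Panolan, Ramanujan, and Saurabh [STOC 2017] asked whether this problem has a constant-factor approximate kernel, in general graphs and in classes such as planar or minor-free graphs. We prove that, parameterized by the solution size $k$, it has no polynomial $\alpha$-approximate kernel for any constant $\alpha$, unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$. This holds even for planar graphs of maximum degree three and pathwidth polynomial in $k$, and also for edge-disjoint paths.

Under the same assumption we obtain a dichotomy: on a class closed under topological minors, a polynomial kernel of constant ratio exists if and only if the class has bounded treewidth. Under a quasi-polynomial version of the assumption, the lower bound extends to ratio $2^{\Omega(\sqrt{\log k})}$. The proof combines a planar instance selector that is sound for approximate solutions with a topological form of the gap construction of Chuzhoy, Kim, and Nimavat [SIAM J. Comput. 2022].

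## 1 Introduction

Kernelization measures how far polynomial-time preprocessing can shrink an instance, as a function of a parameter $k$. Many problems have no kernel of size polynomial in $k$ under standard assumptions. *Lossy kernelization*, introduced by Lokshtanov et al. [9], therefore permits a bounded loss in quality: a $\beta$-approximate solution of the reduced instance only has to yield an $\alpha\beta$-approximate solution of the original one. The relaxation is substantial. Connected Vertex Cover, Disjoint Cycle Packing, and Disjoint Factors all have polynomial $(1+\varepsilon)$-approximate kernels for every $\varepsilon>0$, and so does the $\mathsf{W[1]}$-hard problem Partial Vertex Cover [9]. Vertex planarization has a polynomial kernel of constant ratio [7].

Routing is a natural next target. Deciding whether all given pairs can be connected by disjoint paths is fixed-parameter tractable in the number of pairs [12]. It has no polynomial kernel unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$, as Bodlaender, Thomassé, and Yeo [1] showed by a reduction from Disjoint Factors. Włodarczyk and Zehavi [14] extended this lower bound to planar graphs, and gave a polynomial kernel there for the number of pairs plus the treewidth. These lower bounds do not address approximation, since their no-instances may fail by a single pair.

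The optimization version, Maximum Disjoint Paths (MaxDP), asks to connect as many pairs as possible. Marx and Wollan [10] proved it $\mathsf{W[1]}$-hard in the solution size. Lampis and Vasilakis [8] ruled out an FPT approximation scheme parameterized by pathwidth, assuming the Parameterized Inapproximability Hypothesis. For acyclic *directed* graphs, Włodarczyk [13] showed that every constant ratio is $\mathsf{W[1]}$-hard. Chuzhoy, Kim, and Nimavat [2, 3] proved strong hardness of polynomial-time approximation in planar graphs. Hardness of approximation, however, does not exclude an approximate kernel, whose output may be solved in unlimited time.

Among their open problems, Lokshtanov et al. [9] asked whether MaxDP has an approximate kernel of constant ratio, or even a polynomial-size approximate kernelization scheme. They also asked about planar, $H$-minor-free, chordal, and interval graphs.

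**Our results.** We rule out polynomial kernels of every constant ratio, already on planar graphs. Throughout, the parameter is the solution size $k$, and the number of pairs is unrestricted. The lower bounds apply to *compressions*, whose output may be an instance of any problem.

**Theorem 1.** *Let $\alpha\ge1$ be a constant. Unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$, MaxDP has no $\alpha$-approximate compression of size polynomial in $k$. This holds even if the graph is planar and subcubic, its pathwidth is $O(k^3)$, and one vertex of every pair lies on the outer face. The same is true for edge-disjoint paths.*

In particular, adding the pathwidth or the treewidth to the parameter does not help. Since the hard instances are planar and subcubic, the theorem determines the answer on every class closed under topological minors, which includes every minor-closed class.

**Theorem 2.** *Let $\mathcal C$ be a graph class closed under topological minors, and assume $\mathsf{NP}\not\subseteq\mathsf{coNP/poly}$. Then MaxDP on $\mathcal C$ has a polynomial $\alpha$-approximate kernel for some constant $\alpha$ if and only if $\mathcal C$ has bounded treewidth.*

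Thus such a kernel exists on $H$-minor-free graphs exactly when $H$ is planar. Our construction also handles ratios that grow with $k$.

**Theorem 3.** *There is a constant $c>0$ such that MaxDP, restricted as in Theorem 1, has no $2^{c\sqrt{\log k}}$-approximate compression of size $2^{(\log k)^{O(1)}}$, unless every language in $\mathsf{coNP}$ has nondeterministic circuits of quasi-polynomial size.*

This ratio has the same form as the one excluded in [2] for polynomial-time algorithms, with $k$ in place of the number of vertices.

**Organization.** Section 2 outlines the proof and states its two ingredients, and Section 3 contains the definitions. In Section 4 we derive the theorems from the ingredients, which are proved in Sections 5 and 6. Section 7 lists what remains open.

## 2 Summary of our techniques

### 2.1 Composing instances with a gap

Following the gap composition approach of [9], we merge many instances of SAT into one instance of MaxDP. Its optimum should be at least $k$ if some input is satisfiable, and less than $k/\alpha$ otherwise. In our construction $k$ does not depend on the number of inputs.

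The difficulty is to stop a solution from collecting a few paths from each of many inputs. A selector made of a few forced paths is useless here, because an approximate solution can omit them. Tight cuts do not help either, because such a solution leaves most of the capacity free. We use planarity instead, through two ingredients.

### 2.2 Ingredient 1: a gap that survives any planar surroundings

A *box* of *order* $m$ is a plane graph in a rectangle, with $m$ ports on the left side and one target for each port. We write $\operatorname{opt}(B)$ for the largest number of ports that can be joined to their own targets by disjoint paths.

Once $B$ is part of a larger graph, a path may use a wrong port, leave and re-enter $B$, or wind around it. The *relaxed value* $\operatorname{rel}(B)$ allows all of this, and retains only the cyclic order in which the paths start. Formal definitions are in Section 3.

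**Lemma 4 (Gap Lemma).** *There are a constant $\delta\in(0,1)$ and an algorithm that, given a string $w$ of length $s\ge 2$ and an integer $h\ge1$, outputs a box $B$ of order $m$ and an integer $K$ such that:*

1. *$m$ and $K$ depend only on $s$ and $h$, and satisfy $s\le m\le(2^hs)^{O(h)}$ and $(1-\delta)^{-h}\le K\le m$;*
2. *$B$ has $O(m^3)$ vertices, and the running time is $m^{O(1)}$;*
3. *if $w\in\mathrm{SAT}$, then $\operatorname{opt}(B)\ge K$;*
4. *if $w\notin\mathrm{SAT}$, then $\operatorname{rel}(B)\le(1-\delta)^hK$.*

The variable and clause gadgets behind this lemma, and the amplification of the gap by recursively nested boxes, are adapted from Chuzhoy, Kim, and Nimavat [2]. Their boxes are placed in a large grid. We need to place ours among arbitrarily many other boxes, so we give a self-contained proof for the relaxed value. A random choice of representative paths reduces its analysis to two forbidden order patterns.

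### 2.3 Ingredient 2: selecting one box

**Lemma 5 (Selection Lemma).** *Let $B^1,\dots,B^t$ be boxes of order $m$ with at most $v$ vertices each, let $1\le K\le m$ be an integer, and put $k=mK$. One can construct in polynomial time an instance $(G,D)$ of MaxDP such that:*

1. *$G$ is planar and subcubic and has pathwidth $O(k+v)$, all terminals are distinct and have degree one, and one vertex of every pair lies on the outer face;*
2. *if $\operatorname{opt}(B^\theta)\ge K$ for some $\theta$, then $\operatorname{opt}(G,D)\ge k$;*
3. *$\operatorname{opt}(G,D)\le m\,(2+\max_\theta\operatorname{rel}(B^\theta))$.*

We arrange the boxes by increasing $\theta$ and their sources by decreasing $\theta$. Two paths with different values of $\theta$ can then avoid each other only if one of them enters the box in which the other ends. A box admits at most $m$ paths, so mixing inputs gains at most $2m$ paths, however large $t$ is. Taking $m$ copies of every box makes this gain harmless.

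## 3 Preliminaries

We write $[n]=\{1,\dots,n\}$. Logarithms are binary, and a graph is *subcubic* if its maximum degree is at most three.

**Approximate kernels.** An instance of MaxDP consists of a graph $G$ and a set $D$ of vertex pairs, whose vertices are the *terminals*. A *routing* is a set of vertex-disjoint paths, each joining the two vertices of a pair. The maximum size of a routing is $\operatorname{opt}(G,D)$. As in [9], the value of a routing $\mathcal P$ for the parameterized instance $(G,D,k)$ is $\min\{|\mathcal P|,k+1\}$.

An *$\alpha$-approximate compression of size $g$* consists of two polynomial-time algorithms. The first maps $(G,D,k)$ to an instance $I'$, of at most $g(k)$ bits, of a fixed optimization problem whose solutions have polynomial length. The second, the *lifting algorithm*, receives $(G,D,k)$, $I'$, and a $\beta$-approximate solution of $I'$, and returns an $\alpha\beta$-approximate solution of $(G,D,k)$. We allow $\alpha$ to depend on $k$. The compression is a *kernel* if $I'$ is again an instance of MaxDP.

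**Formulas.** In a *3SAT(5) formula*, every clause has three literals on distinct variables and every variable occurs in exactly five clauses. With $n$ variables there are $5n/3$ clauses.

**Proposition 6 (Feige [5]).** *There are a constant $\varepsilon\in(0,1)$ and a polynomial-time algorithm mapping each string $w$ to a 3SAT(5) formula $\varphi$ such that $\varphi$ is satisfiable if $w\in\mathrm{SAT}$, and otherwise every assignment violates at least an $\varepsilon$-fraction of its clauses.*

We may assume that the number $n$ of variables depends only on $|w|$ and is at least $|w|$. To see this, take a sufficiently large polynomial bound $n$ divisible by three, and use as many disjoint copies of $\varphi$ as fit into $n$ variables. Fill the remainder with satisfiable formulas having three variables and five clauses. This at most halves $\varepsilon$.

**Plane topology.** All arcs are simple and polygonal. We use two standard facts about a closed disc $\Delta$.

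- **(T1)** If distinct points $a,b,a',b'$ occur on $\partial\Delta$ in this cyclic order, then every $a$–$a'$ arc in $\Delta$ meets every $b$–$b'$ arc in $\Delta$.
- **(T2)** Let $W$ be a closed rectangle in the interior of $\Delta$. Three disjoint arcs in $\Delta\setminus\operatorname{int}W$ that join $\partial\Delta$ to $\partial W$ have the same counterclockwise cyclic order at both boundaries.

Note that moving down the left side of a rectangle is counterclockwise.

**Boxes.** Drawings are used only in the analysis. Our algorithms handle abstract graphs with numbered ports and targets.

**Definition 7 (box).** A *box* $B$ of *order* $m$ is a subcubic graph drawn without crossings in a closed axis-parallel rectangle, its *frame*. It has $2m$ distinct designated vertices of degree one: the *ports* $p_1,\dots,p_m$ and the *targets* $d_1,\dots,d_m$. The drawing meets the boundary of the frame exactly in the ports, which lie in the interior of the left side, in this order from top to bottom. We let $\operatorname{opt}(B)$ be the optimum of MaxDP in $B$ for the pairs $(p_j,d_j)$.

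**Definition 8 (relaxed value).** A *relaxed routing* of a set $J\subseteq[m]$ in $B$ consists of a closed disc $\Delta$, containing the frame in its interior, and disjoint arcs $\gamma_j\subseteq\Delta$ for $j\in J$, such that:

- $\gamma_j$ starts on $\partial\Delta$ and ends at $d_j$;
- the starting points, listed by increasing $j$, are in counterclockwise cyclic order;
- every point of $\gamma_j$ in the frame belongs to the drawing of $B$.

We let $\operatorname{rel}(B)$ be the maximum size of a set with a relaxed routing.

Copies of boxes are scaled and translated but never reflected, so both values are preserved. Whenever we place a copy in a larger drawing, nothing else is drawn in its frame. An arc coming from outside must first meet the frame in a port, which gives the following.

**Observation 9.** *Consider disjoint arcs that start outside the frame of a box of order $m$ and that, within the frame, follow its drawing. At most $m$ of them meet the frame.*

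**Switches.** The *switch* $\mathrm{Sw}(a,b)$ has $a$ horizontal *rows*, numbered from top to bottom. Row $i$ is the path
$$\mathrm{in}_i,\ u_{i,1},\ v_{i,1},\ \dots,\ u_{i,b},\ v_{i,b},\ \mathrm{out}_i,$$
whose ends are its *input* and its *output*. We add the edges $v_{i,j}u_{i+1,j}$ for $i<a$ and $j\in[b]$. *Column* $j$ is the path $u_{1,j},v_{1,j},u_{2,j},\dots,v_{a,j}$. The switch is subcubic and has a plane drawing in a rectangle, with the inputs on the left side and the outputs on the right side.

**Lemma 10.** *For $c\le b$, any $c$ inputs and any $c$ outputs of $\mathrm{Sw}(a,b)$ can be joined by $c$ disjoint paths that preserve the top-to-bottom order.*

*Proof.* A set of fewer than $c$ vertices misses a row with a chosen input, a row with a chosen output, and a column. It therefore does not separate the chosen inputs from the chosen outputs. Menger's theorem gives $c$ disjoint paths, and they preserve the order by (T1). ∎

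## 4 Proof assuming the two ingredients and consequences

### 4.1 Proof of the lower bounds

We use the covering argument of Fortnow and Santhanam [6], in the form with an oracle answer due to Dell and van Melkebeek [4]. We include the proof because Theorem 3 needs it for superpolynomial running times.

**Lemma 11.** *Let $s,t,T$ be positive integers. Suppose that, on every tuple of $t$ strings of length $s$, a deterministic algorithm sends a message of fewer than $t$ bits, receives an answer that depends only on the message, and correctly decides whether some string in the tuple belongs to SAT. If it runs in time $T$, then $\{0,1\}^s\setminus\mathrm{SAT}$ has a nondeterministic circuit of size $(stT)^{O(1)}$.*

*Proof.* Let $U\subseteq\{0,1\}^s\setminus\mathrm{SAT}$ be nonempty. There are fewer than $2^t$ messages, so some message is sent on at least $(|U|/2)^t$ tuples of $U^t$. At least half of the strings in $U$ occur in these tuples. Start with $U=\{0,1\}^s\setminus\mathrm{SAT}$, and repeatedly store such a message with its answer and remove these strings. After at most $s+1$ rounds, $U$ is empty.

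On input $w$, the circuit guesses a tuple containing $w$. It accepts if the message of this tuple is stored and the algorithm, given the stored answer, declares that no string is in SAT. Every $w\notin\mathrm{SAT}$ is accepted by construction. No $w\in\mathrm{SAT}$ is accepted, because the algorithm is correct. ∎

Given strings $w_1,\dots,w_t$ of length $s$ and an integer $h\geq 1$, apply Lemma 4 to each string and Lemma 5 to the resulting boxes. The parameter $k=mK$ is independent of $t$ and satisfies
$$s\le k\le(2^hs)^{O(h)}.\tag{1}$$
The construction takes time $(tk)^{O(1)}$, and $G$ has pathwidth $O(k^3)$. Since $(1-\delta)^hK\ge1$, we have
$$\operatorname{opt}(G,D)\ge k\ \text{ if some } w_\theta\in\mathrm{SAT},\qquad \operatorname{opt}(G,D)\le3(1-\delta)^hk\ \text{ otherwise.}\tag{2}$$

*Proof of Theorem 1.* Suppose that there is an $\alpha$-approximate compression of polynomial size $g$. Fix a constant $h$ with
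$$3(1-\delta)^h<1/\alpha.\tag{3}$$
By (1), both $k$ and $t:=g(k)+1$ are polynomial in $s$.

Given $t$ strings, construct $(G,D,k)$ and send its compression $I'$ as the message. The answer is a fixed optimal solution of $I'$, which we lift to a routing $\mathcal P$. If some string is in SAT, then $|\mathcal P|\ge k/\alpha$. Otherwise $|\mathcal P|<k/\alpha$, by (2) and (3). Lemma 11 now gives $\mathsf{coNP}\subseteq\mathsf{NP/poly}$, which is equivalent to $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.

The restrictions on the instances follow from Lemma 5. In a subcubic graph, edge-disjoint paths whose ends have degree one are vertex-disjoint, so the proof also covers the edge-disjoint version. ∎

*Proof of Theorem 3.* Take $h=\lceil\log s\rceil$. By (1), $\log k\le Ch^2$ for a constant $C$. For $c=\delta/(2\sqrt C)$, the ratio $\alpha=2^{c\sqrt{\log k}}$ is at most $2^{\delta h/2}$. As $(1-\delta)^h\le2^{-\delta h}$, inequality (3) holds for all large $s$. Both $k$ and $t=g(k)+1$ are quasi-polynomial in $s$, so the preceding argument gives nondeterministic circuits of quasi-polynomial size for the complement of SAT. ∎

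### 4.2 The dichotomy

*Proof of Theorem 2.* On $n$-vertex graphs of treewidth $\mathrm{tw}$, standard dynamic programming solves MaxDP in time $n^{O(\mathrm{tw})}$ (see [8]). If $\mathcal C$ has bounded treewidth, the lifting algorithm can therefore solve the instance itself, which gives an exact kernel of constant size.

If $\mathcal C$ has unbounded treewidth, every planar graph is a minor of a member of $\mathcal C$ [11]. A subcubic minor is also a topological minor. Hence $\mathcal C$ contains all subcubic planar graphs, and Theorem 1 applies. ∎

## 5 Ingredient 1: a gap that survives any planar surroundings

We first encode a formula as a problem about orders. We then realize this problem by boxes, and iterate the realization to amplify the gap.

### 5.1 From formulas to patterns

**Definition 12 (pattern).** A *pattern* $A$ is a partition of a set $[M]$ of *requests* into nonempty *lists* $L_1,\dots,L_z$. Each list has its own linear order, which need not be the numerical one. A set $S\subseteq[M]$ is *plane* if:

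- **(P1)** there are no $i_1<i_2<i_3<i_4$ in $S$ with $i_1,i_3$ in one list and $i_2,i_4$ in another;
- **(P2)** any $i_1<i_2<i_3$ in $S$ that belong to one list occur in it as a cyclic shift of $(i_1,i_2,i_3)$.

It is *tidy* if, for every $e\in[z]$, the elements of $S\cap L_e$ occur in $L_e$ in increasing order, and no element of $S\cap(L_{e+1}\cup\dots\cup L_z)$ lies numerically between two of them. We write $\operatorname{pl}(A)$ and $\operatorname{ti}(A)$ for the maximum sizes of a plane and of a tidy set.

With $\varepsilon$ from Proposition 6, fix $q=\lceil18/\varepsilon\rceil$ and $\delta=\varepsilon/12$.

**Lemma 13.** *Let $\varphi$ be a 3SAT(5) formula with $n$ variables, and put $M=20qn$ and $N=35qn/3$. One can construct in polynomial time a pattern $A$ on $[M]$ such that:*

1. *if $\varphi$ is satisfiable, then $\operatorname{ti}(A)\ge N$;*
2. *if every assignment violates at least an $\varepsilon$-fraction of the clauses, then $\operatorname{pl}(A)+1\le(1-\delta)N$.*

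*Proof.* For each variable $x$, create three blocks $X_x^0,X_x^1,E_x$ of $5q$ requests. Divide each $X_x^b$ into five consecutive segments $x^b_{o,1},\dots,x^b_{o,q}$, one for each occurrence $o$ of $x$. For each such occurrence, also create a block $Y_o=\{y_{o,1},\dots,y_{o,q}\}$, and let $b(o)\in\{0,1\}$ be the value of $x$ that makes the literal $o$ *false*.

To number the requests, go through the variables one by one, and write down $X_x^0,X_x^1,E_x$ in this order. Then insert each $y_{o,i}$ immediately after $x^{b(o)}_{o,i}$.

There is one list for each clause and one for each variable, and all clause lists come first.

- A clause with occurrences $o_1,o_2,o_3$, in the order of their variables, has the list
$$y_{o_1,1},\,y_{o_2,1},\,y_{o_3,1},\ \ y_{o_1,2},\,y_{o_2,2},\,y_{o_3,2},\ \ \dots,\ \ y_{o_1,q},\,y_{o_2,q},\,y_{o_3,q}.$$
- A variable $x$ has the list $X_x^1,X_x^0,E_x$, with each block in increasing order.

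*Item 1.* Let $\tau$ be a satisfying assignment. Let $S$ contain $X_x^{\tau(x)}\cup E_x$ for every variable $x$, and $Y_o$ for one true occurrence $o$ in every clause. Then $|S|=10qn+5qn/3=N$, and $S$ is increasing along each list.

A chosen block $Y_o$ is interleaved only with a segment of $X_x^{b(o)}$. This segment is disjoint from $S$, because $b(o)\ne\tau(x)$. Any request between two elements of a variable list belongs to that list or to a clause list. Hence $S$ is tidy.

*Item 2.* Let $S$ be plane. We make three observations.

(a) For each $x$, the set $S$ misses one of $X_x^0,X_x^1,E_x$. Otherwise one request from each block violates (P2).

(b) For each occurrence $o$, at most one index $i$ has both $x^{b(o)}_{o,i}$ and $y_{o,i}$ in $S$, since two such indices violate (P1). Let $Z_x^b$ be the union of $X_x^b$ and the blocks $Y_o$ interleaved with it. It follows that
$$|S\cap Z_x^b|\le5q+|\{o\text{ an occurrence of }x: b(o)=b\}|.$$

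(c) Each clause list contains at most $q+3$ elements of $S$. Indeed, put $I_o=\{i:y_{o,i}\in S\}$, and let $o$ precede $o'$ in the clause. If $i<i'$ both belonged to $I_o\cap I_{o'}$, then the requests $y_{o,i}<y_{o,i'}<y_{o',i}$ would occur in the list as $(y_{o,i},y_{o',i},y_{o,i'})$, contrary to (P2). So the three sets $I_o\subseteq[q]$ pairwise share at most one element, which gives the bound.

Set $\tau(x)=1$ if $S\cap X_x^0=\emptyset$, and $\tau(x)=0$ otherwise. Charge to $x$ the elements of $S$ in its list, together with those in the blocks $Y_o$ of its occurrences that are false under $\tau$.

If $S$ misses $X_x^{1-\tau(x)}$, the elements charged to $x$ lie in $Z_x^{\tau(x)}\cup E_x$. Otherwise $S$ meets both $X_x^0$ and $X_x^1$, so by (a) they lie in $Z_x^0\cup Z_x^1$. In both cases (b) shows that at most $10q+5$ elements are charged to $x$.

Every uncharged element lies in the list of a clause satisfied by $\tau$. By (c),
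$$|S|+1\le(10q+5)n+(q+3)(1-\varepsilon)\tfrac{5n}{3}+1\le N+11n-\tfrac53\varepsilon qn\le N-\varepsilon qn,$$
where the last step uses $\varepsilon q\ge18$. As $N\le12qn$, this is at most $(1-\delta)N$. ∎

### 5.2 Substituting a box into a pattern

Let $A$ be a pattern on $[M]$ with lists $L_1,\dots,L_z$, let $B$ be a box of order $m$, and let $R\ge1$ be an integer. We define a box $A[B,R]$ of order $m'=MRm$.

1. Place $z$ copies $\Sigma_1,\dots,\Sigma_z$ of $\mathrm{Sw}(3m',m')$ from left to right, with their rows aligned. For $e<z$, join the first $m'$ and the last $m'$ outputs of $\Sigma_e$ to the inputs of $\Sigma_{e+1}$ in the same rows.
2. In the free space to the right of the middle $m'$ outputs of $\Sigma_e$, stack copies $B_{i,r}$ of $B$ for $i\in L_e$ and $r\in[R]$. Their frames are disjoint, and their left and right sides are aligned. From top to bottom, they are ordered first by the position of $i$ in $L_e$ and then by $r$.
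3. Join the ports of this stack, from top to bottom, to outputs $m'+1,m'+2,\dots$ of $\Sigma_e$.
4. Enclose everything in a new frame, and move the first $m'$ inputs of $\Sigma_1$ to its left side. These are the new ports. Index them by the triples $(i,r,j)\in[M]\times[R]\times[m]$ in lexicographic order. The target with index $(i,r,j)$ is the target $d_j$ of $B_{i,r}$.

The result is plane and subcubic, so it is a box. For the analysis, fix for each $e$ a thin closed rectangle $W_e$ immediately to the right of stack $e$, whose left side contains the right sides of all frames in that stack. We call $W_e$ a *barrier*. The barriers lie inside the new frame and are disjoint from each other and from the drawing.

**Lemma 14 (Substitution Lemma).** *The box $B'=A[B,R]$ satisfies*
$$\operatorname{opt}(B')\ge\operatorname{ti}(A)\cdot R\cdot\operatorname{opt}(B)\qquad\text{and}\qquad\operatorname{rel}(B')\le\operatorname{pl}(A)\cdot R\cdot\operatorname{rel}(B)+M^3m.$$

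*Proof of the first inequality.* Let $S$ be a maximum tidy set, and let $J\subseteq[m]$ index an optimal routing in $B$. We route all triples in $S\times[R]\times J$. Let $T_e$ consist of those triples whose request is in $L_e\cup\dots\cup L_z$. We maintain that the paths of $T_e$ arrive at distinct inputs of $\Sigma_e$ in lexicographic order. This holds for $e=1$.

Since $S$ is tidy, the triples with request in $L_e$ form an interval of $T_e$. If this interval is empty, regard it as lying at the end. Assign outputs of $\Sigma_e$ as follows:

- the triples before the interval get outputs among the first $m'$, in order;
- a triple $(i,r,j)$ in the interval gets the output joined to port $p_j$ of $B_{i,r}$;
- the triples after the interval get outputs among the last $m'$, in order.

The assignment preserves the order, because $S$ is increasing along $L_e$. Lemma 10 therefore realizes it by disjoint paths. The paths of the interval are completed inside their copies of $B$. The others continue to $\Sigma_{e+1}$, where the invariant holds again. ∎

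*Proof of the second inequality.* Consider a relaxed routing in $B'$, with disc $\Delta$. The arcs whose targets lie in a fixed copy $B_{i,r}$ form a relaxed routing in that copy. Hence each request $i$ has at most $R\cdot\operatorname{rel}(B)$ arcs.

Call a request *heavy* if it has at least $M^2m$ arcs. The other requests have at most $M^3m$ arcs in total. It thus suffices to prove that the set $S$ of heavy requests is plane.

For each $i\in S$, choose one of its arcs $\gamma_i$ uniformly and independently. Let $Q_i$ be the frame of the copy of $B$ in which $\gamma_i$ ends. For distinct $i,i'\in S$, condition on $\gamma_i$. By Observation 9, at most $m$ arcs meet $Q_i$, so $\gamma_{i'}$ meets $Q_i$ with probability at most $1/M^2$. There are fewer than $M^2$ ordered pairs of distinct requests, so we can fix a choice with
$$\gamma_{i'}\cap Q_i=\emptyset\qquad\text{for all distinct }i,i'\in S.\tag{4}$$

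Define $\eta_i$ by following $\gamma_i$ until it first meets $Q_i$, and then moving horizontally to the right side of $Q_i$. By (4), the arcs $\eta_i$ are pairwise disjoint. Inside the frame of $B'$ the arc $\gamma_i$ follows the drawing, so it avoids all barriers. Thus $\eta_i$ meets the barriers only in its last point, which lies on the left side of $W_e$ when $i\in L_e$. The starting points of the $\eta_i$ occur counterclockwise on $\partial\Delta$ in increasing order of $i$.

Suppose that $i_1<i_2<i_3<i_4$ violate (P1). Join $\eta_{i_1}$ to $\eta_{i_3}$ along the left side of their common barrier, and do the same for $\eta_{i_2}$ and $\eta_{i_4}$. The two barriers are different, so we obtain two disjoint arcs with alternating ends on $\partial\Delta$. This contradicts (T1).

Finally, take $i_1<i_2<i_3$ in $S\cap L_e$. The ends of their arcs occur down the left side of $W_e$ in the order of $L_e$. By (T2), this order is a cyclic shift of $(i_1,i_2,i_3)$, which is (P2). ∎

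### 5.3 Proof of the Gap Lemma

*Proof of Lemma 4.* Apply Proposition 6 and then Lemma 13 to $w$. This gives a pattern $A$ and numbers $M$ and $N$ that depend only on $s$, with $s\le M\le s^{O(1)}$. Put $R=2^hM^3$. Let $B_0$ be the box consisting of a single edge $p_1d_1$, and define $B_{j+1}=A[B_j,R]$ for $0\le j<h$. The order of $B_j$ is $m_j=(MR)^j$. We output $B=B_h$ and $K=(NR)^h$. Item 1 follows, since $N\le M$ and $(1-\delta)NR\ge1$.

The box $B_{j+1}$ has $MR\,|V(B_j)|+O(Mm_{j+1}^2)$ vertices. Summing the resulting geometric series gives $|V(B_h)|=O(Mm_h^2)=O(m_h^3)$. The construction is explicit, so item 2 follows.

If $w\in\mathrm{SAT}$, then $\operatorname{ti}(A)\ge N$, and Lemma 14 gives $\operatorname{opt}(B_h)\ge(NR)^h=K$. This is item 3.

Suppose now that $w\notin\mathrm{SAT}$, and put $V_j=((1-\delta)NR)^j$. We show by induction that $\operatorname{rel}(B_j)\le V_j$ for $j\le h$. The case $j=0$ is trivial. Since $M/N=12/7$ and $\delta\le1/12$, we have $M\le2(1-\delta)N$. Hence $m_j\le2^jV_j$, and so $M^3m_j\le RV_j$. Lemmas 14 and 13 give
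$$\operatorname{rel}(B_{j+1})\le\operatorname{pl}(A)\,RV_j+M^3m_j\le(\operatorname{pl}(A)+1)\,RV_j\le V_{j+1}.$$
As $V_h=(1-\delta)^hK$, this proves item 4. ∎

## 6 Ingredient 2: selecting one box

*Proof of Lemma 5.* Take the switch $\mathrm{Sw}(tm^2,k)$. To its right, stack copies $B^\theta_r$ of $B^\theta$ for $\theta\in[t]$ and $r\in[m]$, with disjoint frames whose left and right sides are aligned. From top to bottom, order them by **increasing** $\theta$ and then by increasing $r$. Join the $tm^2$ outputs of the switch, in order, to the $tm^2$ ports of the stack. This is the graph $G$.

Name the inputs of the switch $\sigma_{\theta,r,j}$ for $(\theta,r,j)\in[t]\times[m]\times[m]$. From top to bottom, order them by **decreasing** $\theta$, and then lexicographically by increasing $(r,j)$. The set $D$ pairs $\sigma_{\theta,r,j}$ with the target $d_j$ of $B^\theta_r$.

```
                     +----------+
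sources for B^t  ====|          |====  m copies of B^1
      ...        ====|  switch  |====       ...
sources for B^1  ====|          |====  m copies of B^t
                     +----------+
```

Draw $G$ in a rectangle $\Delta$, with the inputs on its left side and all other vertices and all frames in its interior. Nothing is drawn to the right of the stack.

*Item 1.* Only the pathwidth needs an argument. List the vertices of the switch row by row, from left to right, and insert the vertices of each copy $B^\theta_r$ immediately after the last row joined to it. A gap in this ordering is crossed by at most one edge of each column, at most one further row edge, and otherwise only by edges incident with a single copy. So the cutwidth of $G$, and hence its pathwidth, is $O(k+v)$.

*Item 2.* Let $J\subseteq[m]$ index a routing of size $K$ in $B^\theta$. Consider the $k=mK$ inputs $\sigma_{\theta,r,j}$ with $r\in[m]$ and $j\in J$. They occur in the same order as the outputs joined to the corresponding ports. Connect them by Lemma 10, and complete the paths inside the copies of $B^\theta$.

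*Item 3.* Let $\mathcal P$ be a routing of size $p>0$, and put $V=\max_\theta\operatorname{rel}(B^\theta)$. If a path ends in $B^\theta_r$, call $\theta$ its *index* and the frame of $B^\theta_r$ its *home*. The paths with a common home form a relaxed routing in that copy, with disc $\Delta$. Thus at most $mV$ paths have any given index.

**Claim.** *If $P,P'\in\mathcal P$ have different indices, then one of them meets the home of the other.*

Suppose not. Follow each of the two paths from its source until it first meets its own home, and continue horizontally to the right side of $\Delta$. Each horizontal part lies in the corresponding home and in the empty region to its right. The two resulting arcs are therefore disjoint. But the path with the larger index starts higher on the left side of $\Delta$, and its arc ends lower on the right side. This contradicts (T1) and proves the claim.

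We count the unordered pairs of paths with different indices. Every path has at least $p-mV$ partners of a different index, so there are at least $p(p-mV)/2$ such pairs. By Observation 9, the home of each path is met by at most $m$ paths, so the claim shows that there are at most $pm$ such pairs. Hence $p\le mV+2m$. ∎

## 7 Discussion and further research

For polynomial kernels parameterized by the solution size, Theorems 1 and 2 settle the question of Lokshtanov et al. [9] on general, planar, and $H$-minor-free graphs. Their questions about chordal and interval graphs are not covered. Our argument relies on paths being unable to cross, whereas a large clique lets them exchange positions.

Our instances have many more pairs than can be routed. It remains open whether a polynomial kernel of constant ratio exists for the larger parameter $|D|$. A lower bound there would require the composed inputs to share their terminals, and our selector depends on keeping them apart.

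Finally, routing a single pair achieves ratio $k+1$, while Theorem 3 excludes ratio $2^{c\sqrt{\log k}}$. Can the lower bound be raised to $k^{\Omega(1)}$? This would in particular exclude polynomial-time approximation within that ratio. A first step would be to prove the stronger inapproximability result of [3] for the relaxed value of a box, so that Lemma 5 applies to it.
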